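\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\providecommand\ufootnote[1]{{\let\thefootnote\relax\footnote[0]{#1}}}
\newcommand{\Cal}{\mathcal}
\newcommand{\cc}{\mathcal C}
\newcommand{\ci}{{\mathcal C}^\infty}
\newcommand{\rb}{\mathbb R}
\newcommand{\cb}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\ol\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Global homotopy formulas on Lipschitz $CR$ manifolds and condition $Y(r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
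\maketitle

\ufootnote{\hskip-0.6cm {\it A.M.S. Classification}: 32V20, 32W10.\newline
{\it Key words}: Homotopy formula, tangential Cauchy-Riemann equation, abstract CR manifold, finite smoothness.}

A global homotopy formula on a compact $CR$ manifold $M$ is an identity
$$f-P_rf=\opa_bA_rf+A_{r+1}\opa_bf,$$
where $P_r$ is a projection onto a finite dimensional space of closed forms. Suppose $M$ is a smooth, generic, $q$-concave submanifold of a complex manifold, of $CR$ dimension $m$. Local formulas on such manifolds are due to Airapetjan and Henkin \cite{AiHe} and, with the estimate $\cc^l\to\cc^{l+1/2}$, to Barkatou and Laurent-Thi\'ebaut \cite{Ba,BaLa}. After work of Polyakov \cite{Po}, they were made global without loss of regularity by Laurent-Thi\'ebaut and Leiterer \cite{LaLe} for $r\le q-1$, and by Br\"onnle, Laurent-Thi\'ebaut and Leiterer \cite{BLL} for $r\ge m-q+1$. Laurent-Thi\'ebaut added anisotropic estimates in \cite{La1}.

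On abstract $CR$ manifolds of class $\ci$, Shaw and Wang \cite{ShWa} proved H\"older and $L^p$ estimates for $\Box_b$ under condition $Y(r)$. From these, homotopy formulas are derived in \cite{La2} when $Y(r)$ and $Y(r+1)$ both hold. The results for finite smoothness rest on integral kernels, and so on an embedding. For the estimate $\cc^l\to\cc^{l+1/2}$, the local formulas of \cite{Ba} require a submanifold of class $\cc^{l+2}$ in large degrees and $\cc^{l+3}$ in small degrees. Gong and Webster \cite{GW} require $\cc^{l+5/2}$ for strictly pseudoconvex hypersurfaces. For the related problem for $\opa$ on $a_q$ domains, Gong and Shi \cite{GS} obtain a global formula in a single degree, with the H\"older-Zygmund estimate $\Lambda^s\to\Lambda^{s+1/2}$, when the boundary is of class $\Lambda^{s+3}$.

Here we prove a global homotopy formula on abstract $CR$ manifolds of any codimension whose structure is merely Lipschitz (Theorem \ref{main}). It holds in each degree $r$ in which $Y(r)$ holds, with no condition on the neighbouring degrees. The operators act on $L^1$. They gain half a derivative in the H\"older, Nikolskii and Sobolev scales, up to the smoothness of the bundles of forms themselves. For a submanifold, the estimate $\cc^l\to\cc^{l+1/2}$ therefore needs only the class $\cc^{1,1}$ if $l=0$ and $\cc^{l+3/2}$ if $l\ge1$. A Dolbeault isomorphism follows (Corollary \ref{dolb}).

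We also prove the converse (Theorem \ref{conv}). Thus {\it a compact $CR$ manifold with a $\cc^1$ structure has a homotopy formula in degree $r$ with the estimate $\cc^0\to\cc^{1/2}$ if and only if it satisfies $Y(r)$.} The gain can never exceed $1/2$, and for $\cc^2$ structures any gain larger than $1/3$ already forces $Y(r)$. In particular, the hypothesis $H(\alpha,q)$ of the main theorem of \cite{BLL} implies $q$-concavity when $\alpha>1/3$, so for these $\alpha$ that theorem is contained in Theorem \ref{main}. Finally, in the degrees $q\le r\le m-q$ a real analytic $q$-concave hypersurface may have no homotopy formula, whatever loss of derivatives is allowed (Proposition \ref{example}). We do not characterize the formulas with gain $\alpha\le1/3$, and we do not consider anisotropic norms.

As in \cite{LaLe,BLL}, we start from a formula with a compact error and then remove the error. The main work is the construction of this first formula, which is carried out in the Appendix one frequency at a time. A Bochner-Martinelli operator along the complex tangent spaces replaces a frequency cut-off by a homotopic operator with a bounded kernel. This allows the $L^2$ homotopy given by the spectral theorem to be used in every $L^p$.

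\section{Global homotopy formula}\label{s1}

Let $M$ be a compact $\ci$ manifold of dimension $N=2m+k$, with $m,k\ge1$, and let $1\le\rho\le\infty$. The indices $s,t$ of function spaces are always finite. We use the following notation.
\begin{itemize}
\item[-] $B^s_p$ is the Besov space $B^s_{p,\infty}$ if $s>0$, and $B^0_p=L^p$.
\item[-] $\Lambda^s=B^s_\infty$, $s>0$, is the H\"older-Zygmund space. It equals $\cc^s$ if $s$ is not an integer.
\item[-] $H^s_p$, $1<p<\infty$, is the Sobolev (Bessel potential) space.
\item[-] A function is {\it of class $\rho$} if it is locally Lipschitz and locally in $\Lambda^\rho$, where $\Lambda^\infty=\ci$. So class $1$ means Lipschitz.
\end{itemize}
Functions of class $\rho$ are multipliers of $B^s_p$ for $0\le s\le\rho$ and of $H^s_p$ for $0\le s<\rho$. In these ranges the spaces make sense for sections of bundles of class $\rho$.

We fix a $CR$ structure of class $\rho$. This is a subbundle $T^{0,1}M\subset\cb TM$ of rank $m$ and class $\rho$ which meets its conjugate only in $0$, and such that brackets of its Lipschitz sections lie in it almost everywhere. We also fix a $CR$ vector bundle $E$ of class $\rho$. By this we mean a complex vector bundle with a flat partial connection along $T^{0,1}M$, together with an atlas in which the transition matrices and the connection coefficients are of class $\rho$. Forms of degree $r$ are sections of $\bigwedge^r(T^{0,1}M)^*\otimes E$, and we write $d$ for $\opa_b$.

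A generic submanifold of class $\Lambda^{\rho+1}$ ($\cc^{1,1}$ if $\rho=1$) of an $n$-dimensional complex manifold, with the restriction of a holomorphic bundle, is an example, with $m=n-k$. The $(n,r)$-forms of \cite{BLL} are obtained by tensoring $E$ with the canonical bundle.

Near each point choose smooth complex functions $\zeta_1,\dots,\zeta_m$ whose differentials restrict to a coframe $\omega^1,\dots,\omega^m$ of $T^{0,1}M$, and let $L_1,\dots,L_m$ be the dual frame. Then $[L_j,L_l]=0$, because this bracket lies in $T^{0,1}M$ and annihilates every $\zeta_i$. In a frame of $E$ from the atlas we get
\begin{equation}\label{local}
d=\sum_{j=1}^me_jL_j+b,
\end{equation}
with coefficients of class $\rho$. Here $e_j=\omega^j\wedge$ and the contractions $\iota_j$ are constant matrices, with $e_j\iota_l+\iota_le_j=\delta_{jl}$. By a {\it chart} we mean a coordinate domain with such frames. A {\it test form} is a finite sum of forms each of which has $\ci_0$ coefficients in some chart. If $u$ is a test form, then $u$ and $du$ are of class $\rho$.

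Since the coefficients of $d$ are Lipschitz, $df$ is defined weakly for $f\in L^1$. We set
$$\Cal D_r=\{f\in L^1_r: df\in L^1_{r+1}\},\qquad \Cal Z_r=\Cal D_r\cap\ke d,\qquad \Cal B_r=d\Cal D_{r-1}.$$
The operator $d$ is closed. By the lemma of Friedrichs, test forms are dense in $\Cal D_r$ for the graph norm. Hence $\Cal B_r\subseteq\Cal Z_r$.

A real covector $\xi\ne0$ at $x$ is {\it characteristic} if it annihilates $T^{0,1}_xM$. Extend it to a continuous real $1$-form. Let $\nu(\xi)$ be the largest $q$ for which there are $c>0$ and linearly independent Lipschitz sections $Z_1,\dots,Z_q$ of $T^{0,1}M$ near $x$ such that
\begin{equation}\label{levi}
\big(-i\xi([Z_j,\ol Z_l])\big)_{j,l\le q}\le-cI\quad\text{almost everywhere near }x.
\end{equation}
The brackets are bounded, so the extension of $\xi$ does not matter. For a $\cc^1$ structure, $\nu(\xi)$ and $\nu(-\xi)$ are the numbers of negative and positive eigenvalues of the Levi form at $\xi$. We say that {\bf condition $Y(r)$ holds} if
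$$\nu(\xi)\ge r+1\quad\text{or}\quad\nu(-\xi)\ge m-r+1\qquad\text{for each characteristic }\xi.$$
Let $\Cal Y$ be the set of all such $r\in\{0,\dots,m\}$. If $M$ is $q$-concave, that is $\nu\ge q$ everywhere, then $\Cal Y$ contains all $r\le q-1$ and all $r\ge m-q+1$.

\begin{thm}\label{main}
There exist linear operators
$$A_r:L^1_r\to L^1_{r-1},\qquad r\in\Cal Y\cup(\Cal Y+1),$$
with $A_0=A_{m+1}=0$, and continuous projections $P_r$ of $L^1_r$, $r\in\Cal Y$, with the following properties.

(i) Each $A_r$ is continuous
\begin{equation}\label{est}
\begin{aligned}
B^s_p&\to B^{s+1/2}_p&&\text{for }1\le p\le\infty,\quad 0\le s\le\rho-1/2,\\
H^s_p&\to H^{s+1/2}_p&&\text{for }1<p<\infty,\quad 0\le s<\rho-1/2.
\end{aligned}
\end{equation}
In particular it is continuous from $\cc^l$ to $\cc^{l+1/2}$ for all integers $0\le l\le\rho-1/2$.

(ii) $\Cal H_r=\im P_r$ is a finite dimensional space of closed forms of class $\rho$, and $\Cal B_r\subseteq\ke P_r$.

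(iii) For $r\in\Cal Y$ and $f\in\Cal D_r$,
\begin{equation}\label{hom}
f-P_rf=dA_rf+A_{r+1}df.
\end{equation}
\end{thm}

In the proof we may assume $\Cal Y\neq\emptyset$. The analytic input is the following almost homotopy formula, proved in the Appendix. It is essential that it holds in all degrees, although $K$ is known to be compact only in the degrees of $\Cal Y$.

\begin{lem}\label{almost}
There exist an operator $T$ of degree $-1$, defined on $L^1$, and an operator $K$ of degree $0$, defined on $L^1_r$ for $r\in\Cal Y$ and on $\bigcup_{s>0}B^s_1$ in the other degrees, such that:

(a) $T$ has the continuity properties \eqref{est}.

(b) In every degree, $K$ is continuous on $B^s_p$ for $0<s\le\rho$ and on $H^s_p$ for $0<s<\rho$.

(c) In the degrees $r\in\Cal Y$, $K$ is continuous from $B^s_p$ to $B^t_p$ if $0\le s<\rho$, $0<t\le\rho$ and $t<s+1/4$, and also from $\Lambda^{7/8}$ to $\Lip$.

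(d) $f-Kf=dTf+Tdf$ for every $f\in\Cal D_r$ in the domain of $K$.
\end{lem}

We note two consequences of (d) for $r\in\Cal Y$. First,
\begin{equation}\label{KZ}
(I-K^i)\Cal Z_r\subseteq\Cal B_r\qquad\text{for all }i\ge1.
\end{equation}
Second, if $u\in\Cal D_{r-1}$ is in the domain of $K$, then $Ku\in\Cal D_{r-1}$ and
\begin{equation}\label{dK}
dKu=du-dTdu=Kdu.
\end{equation}

Put $\Cal X^0=L^1$ and $\Cal X^t=\Lambda^t$ for $t>0$. Call an operator {\it regular} if it is continuous on $\Cal X^t$ for $0\le t\le\rho$. For instance, $T$ is regular. Call an operator {\it smoothing} if it is continuous from $\Cal X^t$ to $\Lambda^{\min(t+N+1,\rho)}$ for $0\le t\le\rho-1$. A smoothing operator satisfies \eqref{est}, because $B^s_p$ and $H^s_p$ embed in $\Cal X^{\max(s-N,0)}$.

By (c) and the Sobolev embedding, in the degrees of $\Cal Y$ some power of $K$ maps $L^1$ to $L^\infty$. Each further factor gains $1/8$ of a derivative until the index $\rho$ is reached. We fix $i_0$ such that, in these degrees,
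$$J=K^{i_0}$$
is smoothing and maps $L^1$ continuously to $\Lip$. Then $dJ$ is continuous on $\Cal X^t$ for $0\le t\le\rho-1$.

The next lemma uses the Riesz decomposition as in \cite{Po,GS}, and the lemma of Friedrichs as in \cite{BLL}.

\begin{lem}\label{fa}
Let $r\in\Cal Y$.

(i) There is a continuous projection $Q_r$ of $L^1_r$ onto a finite dimensional space of closed forms of class $\rho$ such that $\Cal Z_r\cap\ke Q_r=\Cal B_r$.

(ii) There is a regular operator $S_r$ with $dS_rf=f$ for $f\in\Cal B_r$.

(iii) There is a regular operator $S'_{r+1}$ with $dS'_{r+1}f=f$ for $f\in\Cal B_{r+1}$.
\end{lem}

\begin{proof}
By (c), $K$ is compact on $L^1_r$. Let $\Pi$ be its Riesz projection at the point $1$, and $V=\im\Pi$. This space is finite dimensional. It consists of forms of class $\rho$, since $V=K^iV$ for all $i$. Let $G$ be equal to $(I-K)^{-1}$ on $\ke\Pi$ and to $0$ on $V$. For every $i$,
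$$G=(I+K+\dots+K^{i-1})(I-\Pi)+K^iG,$$
so $G$ is regular.

The closed subspace $\Cal Z_r$ is invariant under $K$, hence under $(z-K)^{-1}$ for large $|z|$. The resolvent set of $K$ is connected, so this remains true for all $z$ in it. By Cauchy's formula, $\Pi$ and $G$ preserve $\Cal Z_r$. Therefore
\begin{equation}\label{closed}
f=\Pi f+dTGf\qquad\text{for }f\in\Cal Z_r.
\end{equation}

(i) By \eqref{closed}, a closed form $f$ is exact if and only if $\Pi f\in V\cap\Cal B_r$. Write $V\cap\Cal Z_r=(V\cap\Cal B_r)\oplus V'$. Let $Q_r$ be $\Pi$ followed by a projection of $V$ onto $V'$ which vanishes on $V\cap\Cal B_r$.

(ii) The forms $\Pi du$, with $u$ a test form, make up a dense subspace of the finite dimensional space $\Pi\Cal B_r=V\cap\Cal B_r$, hence all of it. By \eqref{closed} we have $\Pi du=d(u-TGdu)$, and $u-TGdu\in\Lambda^\rho$. So there is a linear map $\sigma:V\to\Lambda^\rho$ with $d\sigma v=v$ on $V\cap\Cal B_r$. Take $S_r=TG+\sigma\Pi$.

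(iii) For $u\in\Cal D_r$ we have
\begin{equation}\label{modZ}
u-GdTu=\Pi u+GTdu,\qquad GdTu\in\Cal Z_r.
\end{equation}
We claim that $\dist(u,\Cal Z_r)\le C\|du\|_{L^1}$. Otherwise there is a bounded sequence $u_i$ with $\dist(u_i,\Cal Z_r)=1$ and $du_i\to0$. By \eqref{modZ}, a subsequence of $u_i-GdTu_i$ converges. Its limit is closed and at distance $1$ from $\Cal Z_r$, which is absurd.

It follows that the class of $\Pi u$ in $V/(V\cap\Cal Z_r)$ is a continuous linear function of $du$. Lift this function to $V$ and extend it by the Hahn-Banach theorem to $\sigma':L^1_{r+1}\to V$. By \eqref{modZ}, $S'_{r+1}=GT+\sigma'$ has the required property.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
If $r\in\Cal Y$ and $r+1\notin\Cal Y$, set $S_{r+1}=S'_{r+1}$. For $r\in\Cal Y$ put
$$C_r=J-S_{r+1}dJ,\qquad P_r=JQ_rC_r.$$
The operator $C_r$ maps $L^1_r$ into $\Cal Z_r$ and is continuous on $\Cal X^t$ for $0\le t\le\rho-1$. Thus $(I-Q_r)C_r$ takes its values in $\Cal B_r$. Define
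$$R_r=\begin{cases}
JS_r(I-Q_r)C_r&\text{if }r-1\in\Cal Y,\ r\in\Cal Y,\\
S_rJ(I-Q_r)C_r&\text{if }r-1\notin\Cal Y,\ r\in\Cal Y,\\
JS_r\,dJS_r&\text{if }r-1\in\Cal Y,\ r\notin\Cal Y.
\end{cases}$$
Each factor $J$ acts in a degree of $\Cal Y$, so all these operators are smoothing.

Let $r\in\Cal Y$. Then $dR_r=J(I-Q_r)C_r$, by \eqref{dK} in the first case, and because $J\Cal B_r\subseteq\Cal B_r$ in the second. Moreover
$$R_{r+1}df=JS_{r+1}dJf\qquad\text{for }f\in\Cal D_r.$$
Indeed, if $r+1\in\Cal Y$, then $C_{r+1}df=Jdf=dJf$, and $Q_{r+1}$ annihilates this form. If $r+1\notin\Cal Y$, we use that $S_{r+1}df-f$ is closed, so that $dJS_{r+1}df=dJf$. Adding, we obtain
\begin{equation}\label{J2}
J^2f=dR_rf+R_{r+1}df+P_rf.
\end{equation}

Let $\Gamma=I+K+\dots+K^{2i_0-1}$. Since $Tf\in\Cal D_{r-1}\cap B^{1/2}_1$, statements (b), (d) and \eqref{dK} give
$$f-J^2f=\Gamma(dTf+Tdf)=d\Gamma Tf+\Gamma Tdf.$$
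Together with \eqref{J2}, this proves \eqref{hom} for
$$A_r=\Gamma T+R_r.$$
The estimates \eqref{est} hold for $\Gamma T$ by (a) and (b), and for $R_r$ because it is smoothing.

The image of $P_r$ is finite dimensional and consists of closed forms of class $\rho$. If $f\in\Cal B_r$, then $C_rf=Jf\in\Cal B_r$, so $P_rf=0$. If $v\in\im Q_r$, then $J^2v-v$ is exact by \eqref{KZ}, so $P_rJv=JQ_rJ^2v=Jv$. Hence $P_r^2=P_r$.
\end{proof}

\begin{cor}\label{dolb}
Let $X\to X^+$ be any of the pairs of spaces in \eqref{est}. If $r\in\Cal Y\cup(\Cal Y+1)$, then $\Cal B_r$ is closed in $L^1_r$, and every form in $\Cal B_r\cap X$ has a primitive in $X^+$. If $r\in\Cal Y$, then
$$\Cal Z_r\cap X=(\Cal B_r\cap X)\oplus\Cal H_r.$$
So the cohomology in degree $r$ is the same in all these spaces, is finite dimensional, and is represented by forms of class $\rho$.
\end{cor}

\begin{proof}
We have $dA_rf=f$ for $f\in\Cal B_r$. This is \eqref{hom} if $r\in\Cal Y$, and follows by applying $d$ to \eqref{hom} if $r-1\in\Cal Y$. Since $A_r$ is continuous and $d$ is closed, the first assertion follows. The second follows from (ii) and (iii) of the theorem.
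\end{proof}

\section{Necessity of the hypotheses}\label{s2}

In this section $E$ has positive rank.

\begin{thm}\label{conv}
Suppose that the $CR$ structure is of class $\cc^1$ and $1/2\le\alpha<1$, or that it is of class $\cc^2$ and $1/3<\alpha<1$.

(i) Suppose \eqref{hom} holds for all test forms of degree $r$, with $A_r,A_{r+1}$ continuous from $\cc^0$ to $\cc^\alpha$ and $P_r$ compact on $\cc^0$. Then $Y(r)$ holds.

(ii) Let $1\le r\le m$. Suppose that for every test form $u$ of degree $r-1$ there is a form $w$ with $dw=du$ and $\|w\|_{\cc^\alpha}\le C\|du\|_{\infty}$, where $C$ is independent of $u$. Then $\alpha\le1/2$, and
\begin{equation}\label{alt}
\nu(\xi)\ge r\quad\text{or}\quad\nu(-\xi)\ge m-r+1\qquad\text{for each characteristic }\xi.
\end{equation}
If moreover $M$ is connected and $(k,m)\ne(1,2r-1)$, then $r\in\Cal Y\cup(\Cal Y+1)$. If $M$ is connected and $k\ge2$, then $M$ is $\min(r,m-r+1)$-concave.
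\end{thm}

Part (ii) makes no assumption on the dimension of the cohomology. The proof tests the estimates on Gaussian forms, a method which goes back to H\"ormander \cite{Ho} for $L^2$ estimates and to \cite{AFN} for local solvability.

\begin{proof}
We may assume $\alpha\le2/3$. Fix a characteristic covector $\xi$ and a chart centered at its base point. After a constant change of the frame $L_j$, the matrix $-i\xi([L_j,\ol L_l])(0)$ is diagonal, with entries $\mu_j$. Choose linear coordinates $x=(z,t)\in\cb^m\times\rb^k$ with $L_j(0)=\pa/\pa\ol z_j$. Then $\varphi_0=\xi\cdot x$ depends only on $t$, and
$$L_j\varphi_0=\sum_l(p_{jl}z_l+q_{jl}\ol z_l)+O(|t|)+o(|x|).$$
The matrix $q$ is symmetric because the $L_j$ commute. By the definition of $\mu_j$, we have $p=p'-\frac i2\operatorname{diag}(\mu_j)$ with $p'$ Hermitian. So the real function $\varphi=\varphi_0-\sum p'_{jl}\ol z_jz_l-\re\sum q_{jl}\ol z_j\ol z_l$ satisfies
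\begin{equation}\label{phase}
iL_j\varphi=\tfrac12\mu_jz_j+O(|t|)+o(|x|).
\end{equation}
For a $\cc^2$ structure the last term is $O(|x|^2)$.

Let $\lambda\to\infty$ and $\tau=\lambda^{-2/3}$. In the $\cc^1$ case put $\sigma=R\lambda^{-1/2}$, with $R\ge1$ fixed. In the $\cc^2$ case put $\sigma=\lambda^{-\beta}$, with $1/3<\beta<\min(\alpha,1/2)$. Then $\lambda^{1/3}\sigma\to0$, and $\limsup\lambda^{-\alpha}\sigma^{-1}$ is at most $1/R$ in the first case and is $0$ in the second. Below, the constants $C,c$ do not depend on $R$, and the inequalities hold for large $\lambda$.

Let $z''$ be the group of the $m_0$ variables with $\mu_j=0$, and let $\omega^-$ be the product of the $\omega^j$ with $\mu_j<0$. Let $g$ be a smooth compactly supported $(0,i)$-form on $\cb^{m_0}$, a constant if $m_0=0$. Replacing $d\ol z_j$ by $\omega^j$ and dilating only the coefficients, we define a test form of degree $\nu(\xi)+i$ by
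$$Ug=e^{i\lambda\varphi}a,\qquad a=\eta_0(z)\eta(t/\tau)\,e^{-\frac\lambda2\sum|\mu_j||z_j|^2}g(z''/\sigma)\wedge\omega^-\otimes\varepsilon .$$
Here $\eta_0,\eta$ are cut-off functions equal to $1$ near $0$, and $\varepsilon$ is the first vector of the frame of $E$. Inner products and the formal adjoint $d^*$ refer to Lebesgue measure and the frames of the chart. With $V=\lambda^{m_0-m}\sigma^{2m_0}\tau^k$ and $g\neq0$,
\begin{equation}\label{q0}
\|Ug\|_\infty\le C,\qquad\|Ug\|_1\le CV,\qquad(Ug,Ug)\ge cV.
\end{equation}

By \eqref{phase}, the principal parts of $e^{-i\lambda\varphi}de^{i\lambda\varphi}$ and $e^{-i\lambda\varphi}d^*e^{i\lambda\varphi}$ are
$$\sum e_j\big(\pa_{\ol z_j}+\tfrac\lambda2\mu_jz_j\big)\quad\text{and}\quad\sum\iota_j\big(-\pa_{z_j}+\tfrac\lambda2\mu_j\ol z_j\big).$$
The terms with $\mu_j\ne0$ annihilate $a$, up to exponentially small errors coming from $\eta_0$. In estimates of $a$ and its derivatives, a factor $|x|$ costs $O(\sigma)$, a factor $|t|$ costs $O(\tau)$, and a derivative costs at most $O(1/\tau)$. The remainders are therefore of size $\lambda\tau+\sigma/\tau+1+\lambda\,o(\sigma)$, with $\lambda\sigma^2$ as last term in the $\cc^2$ case. In both cases this is $o(1/\sigma)$. Writing $d^*Ug=e^{i\lambda\varphi}a^*$, we get
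\begin{equation}\label{q1}
\|\sigma\,dUg-U\opa g\|_\infty\to0,\qquad\|a^*\|_1\le CV/\sigma.
\end{equation}

Next we use the oscillation. Let $y=O(1/\lambda)$ be a vector in the $t$-direction with $\lambda\xi\cdot y=\pi$, and put $\delta^2F=F(\cdot+y)-2F+F(\cdot-y)$. Then $\int e^{-i\lambda\varphi}\delta^2F=-4\int e^{-i\lambda\varphi}F$. Hence, for $a'=a$ or $a^*$,
$$|(w,e^{i\lambda\varphi}a')|\le C\|w\|_{\cc^\alpha}\big(\lambda^{-\alpha}\|a'\|_1+\|\delta^2a'\|_1\big).$$
Each difference with step $y$ gains a factor $(\lambda\tau)^{-1}=\lambda^{-1/3}$ on $a$ and on $\nabla a$. In particular $\|\delta^2a\|_1\le C\lambda^{-2/3}V$. Further,
$$a^*=-\sum\iota_j\,i\lambda(\ol L_j\varphi)a-\sum\iota_j\ol L_ja+b'a,$$
with $b'$ continuous. A $\cc^1$ function has first differences $O(1/\lambda)$ and second differences $o(1/\lambda)$. The functions $\ol L_j\varphi$ and the coefficients of $\pa_t$ in $\ol L_j$ are $O(|x|)$, and a $z$-derivative of $a$ costs $O(\lambda^{1/2})$. So the three terms contribute to $\|\delta^2a^*\|_1/V$ at most
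$$o(1)+O(\lambda^{-1/3}+\lambda^{1/3}\sigma),\qquad O(\lambda^{-1/6}+\sigma),\qquad o(1),$$
respectively. All of these tend to $0$, and we conclude that
\begin{equation}\label{q2}
\begin{aligned}
|(w,Ug)|&\le C\lambda^{-\alpha}V\|w\|_{\cc^\alpha},\\
|(w,d^*Ug)|&\le\big(C\lambda^{-\alpha}\sigma^{-1}+o(1)\big)V\|w\|_{\cc^\alpha}.
\end{aligned}
\end{equation}

{\em Proof of (i).} If $Y(r)$ fails at $\xi$, then $0\le r-\nu(\xi)\le m_0$. Take $g\ne0$ of this degree and $f=Ug$. By \eqref{q0} and \eqref{q2}, the functionals $(\cdot,f)/V$ tend to $0$ uniformly on compact subsets of $\cc^0$. So $(P_rf,f)=o(V)$, and
$$cV\le(f,f)=(P_rf,f)+(A_rf,d^*f)+(A_{r+1}df,f)\le\big(C\lambda^{-\alpha}\sigma^{-1}+o(1)\big)V.$$
For large $R$ and $\lambda$ this is a contradiction.

{\em Proof of (ii).} If \eqref{alt} fails at $\xi$, then $0\le r-1-\nu(\xi)\le m_0-1$. Take $g$ of this degree with $\opa g\neq0$. By hypothesis and \eqref{q1}, there is $w$ with $dw=\sigma\,dUg$ and $\|w\|_{\cc^\alpha}\le C$. Then
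\begin{equation}\label{q3}
cV\le|(\sigma\,dUg,U\opa g)|=|(w,d^*U\opa g)|\le\big(C\lambda^{-\alpha}\sigma^{-1}+o(1)\big)V,
\end{equation}
again a contradiction.

To bound $\alpha$, take any $\xi$ and repeat the construction with $\sigma=\lambda^{-1/2}$, $z''=z$ and $m_0=m$, omitting the Gaussian factor and $\omega^-$. All the estimates persist when $\opa$ is replaced by $d_0=\sum e_j(\pa_{\ol z_j}+\mu_jz_j/2)$. Choose $g$ of degree $r-1$ with $d_0g\ne0$. Then \eqref{q3} gives $c\le C\lambda^{1/2-\alpha}+o(1)$, so $\alpha\le1/2$.

Finally let $M$ be connected. The two conditions in \eqref{alt} are open and exclude each other. If one of them holds everywhere, then $M$ is $r$-concave or $(m-r+1)$-concave, and $Y(r-1)$ or $Y(r)$ holds. This is the only possibility for $k\ge2$, since the set of characteristic covectors is then connected. Otherwise $k=1$, this set has two opposite components, and $\nu\ge\max(r,m-r+1)$ on one of them. This gives $Y(r)$ if $m>2r-1$ and $Y(r-1)$ if $m<2r-1$.
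\end{proof}

One might hope for formulas in the remaining degrees with weaker estimates and with $\Cal H_r$ of infinite dimension. Small divisors, as in \cite{GrWa}, rule this out in general.

\begin{prop}\label{example}
Let $q\ge1$ and $m>2q$. There is a compact, real analytic, $q$-concave hypersurface of $CR$ dimension $m$ in a complex manifold with the following property. For $E$ trivial and $q+1\le r\le m-q$, no continuous linear map $A$ from smooth forms of degree $r$ to currents satisfies $dAdu=du$ for all smooth $u$.
\end{prop}

A formula \eqref{hom} with $dP_r=0$ and $P_rd=0$ yields such maps in degrees $r$ and $r+1$. So on this hypersurface there is no such formula for $q\le r\le m-q$.

\begin{proof}
Let $M_0$ be the unit circle bundle of $\Cal O(1,-1)$ over $\mathbb P^q\times\mathbb P^q$. Its Levi form has signature $(q,q)$. Forms of weight $n$ for the circle action correspond to forms with values in $\Cal O(-n,n)$, and $H^q(\mathbb P^q\times\mathbb P^q,\Cal O(-n,n))\ne0$ for $n>q$. So there are forms $\gamma_n$ on $M_0$ of degree $q$, weight $n$ and $L^2$ norm $1$, with $d\gamma_n=d^*\gamma_n=0$. They solve the elliptic equation $(\Box_b-\pa_\theta^2)\gamma_n=n^2\gamma_n$. Hence each of their $\cc^l$ norms grows at most polynomially in $n$.

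Choose $\beta$ such that $\beta/2\pi$ is a Liouville number. Along a sequence of integers $n$ there are then $\epsilon_n\ne0$ with $n\beta+\epsilon_n\in2\pi\mathbb Z$ and $\epsilon_n=O(n^{-l})$ for all $l$. Let $M=(M_0\times\cb^{m-2q})/\mathbb Z[i]^{m-2q}$. The lattice acts by translations on the variable $w\in\cb^{m-2q}$. The generator $(1,0,\dots,0)$ also rotates $M_0$ by $\beta$, and the other generators act trivially on $M_0$. This $M$ is a $q$-concave hypersurface in the corresponding quotient of $\Cal O(1,-1)\times\cb^{m-2q}$. The forms
$$u_n=e^{i\epsilon_n\re w_1}d\ol w_2\wedge\dots\wedge d\ol w_{r-q}\wedge\gamma_n,\qquad v_n=d\ol w_1\wedge u_n$$
descend to $M$, and $du_n=\frac i2\epsilon_nv_n$, $d^*v_n=-\frac i2\epsilon_nu_n$. If $A$ existed, then for some $l$
$$\|v_n\|_2^2=(Av_n,d^*v_n)\le C|\epsilon_n|\,\|v_n\|_{\cc^l}\|u_n\|_{\cc^l}\to0.$$
But $\|v_n\|_2$ is a positive constant.
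\end{proof}

\section{Appendix}\label{ap}

This section contains the proof of Lemma \ref{almost}. Until the last step we work in a ball $\Omega$ which is relatively compact in a chart. Operators depend on a parameter
$$\lambda\in\{2,4,8,\dots\},\qquad h=\lambda^{-1/2},$$
and all constants are independent of it. We write $\Cal D=\bigoplus_r\Cal D_r$.

Let $L_j=X_j+iX_{m+j}$ with real fields $X_\mu$, and put $X(x)w=\sum w_\mu X_\mu(x)$ for $w\in\rb^{2m}$. For $x\in\ol\Omega$, let $\theta_x$ be the orthogonal projection of $\rb^N$ with kernel $\im X(x)$. For other $x$, use the nearest point of $\ol\Omega$. The map $x\mapsto\theta_x$ is Lipschitz. The letter $\tau$ now runs through the numbers $2^{-i/2}h$, $i=0,1,\dots$, which lie in $[h^2,h]$. Set
$$\delta_\tau(x,y)=\frac{|x-y|}\tau+\frac{|\theta_x(x-y)|^{1/2}}h,\qquad
\Phi^n_\tau(x,y)=\frac{(1+\delta_\tau(x,y))^{-n}}{\tau^{2m}h^{2k}}.$$
We have $|(\theta_x-\theta_y)v|^{1/2}\le C(|x-y|+|v|)$ and $\tau\le h$. Hence $\delta_\tau$ is symmetric and satisfies the triangle inequality, both up to uniform constant factors. Its balls of radius $R$ have measure comparable to $(R\tau)^{2m}\min(R\tau,R^2h^2)^k$. So they are uniformly doubling, and for $n>2N$ the integrals of $\Phi^n_\tau$ in either variable are bounded.

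Consider families of integral operators whose kernels are supported in $\ol\Omega\times\ol\Omega$. Such a family belongs to $\Cal I$, to $\Cal S$, or to $\Cal K^a$ ($a>0$), if for every $n$ its kernel is bounded by a constant times
$$\Phi^n_{h^2},\qquad\Phi^n_h,\qquad\text{or}\qquad\sum_\tau(\tau/h)^a\Phi^n_\tau,$$
respectively. The first condition amounts to the bounds $C_n\lambda^N(1+\lambda|x-y|)^{-n}$.

\begin{lem}\label{classes}
(i) We have $\Cal K^a\Cal K^{a'}\subseteq\Cal K^{a+a'}$, $h\Cal I\subseteq\Cal K^1$, and $\Cal K^a=\Cal S$ for $a>2m$. Composition with $\Cal I$ on either side preserves $\Cal I$ and $\Cal K^a$.

(ii) A family $(S_\lambda)\in\Cal K^1$ is uniformly bounded on $L^p$ for $1\le p\le\infty$. For $1<p<\infty$,
$$\Big\|\Big(\sum|S_\lambda f_\lambda|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum|f_\lambda|^2\Big)^{1/2}\Big\|_p.$$
\end{lem}

\begin{proof}
(i) If $\tau'\le\tau$, then $\delta_\tau\le\delta_{\tau'}$. By the triangle inequality, the composition of $\Phi^n_\tau$ and $\Phi^{n+2N+1}_{\tau'}$, in either order, is at most $C\Phi^n_\tau$. Summing a geometric series over the smaller scale gives the statements on products. The inclusion $h\Cal I\subseteq\Cal K^1$ comes from the term $\tau=h^2$. The equality $\Cal K^a=\Cal S$ follows from $\Phi^n_\tau\le(h/\tau)^{2m}\Phi^n_h$.

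(ii) The first assertion is Schur's test. For the second, it suffices to treat the kernels $\Phi_\lambda=\Phi^{2N+1}_\tau$, with $\tau=2^{-i/2}h$, uniformly in $i$. For fixed $i$, the quasi-distance $h\delta_\tau$ does not depend on $h$. Its maximal operator $\Cal M$ dominates every $\Phi_\lambda$ and its transpose. By the Hardy-Littlewood theorem for doubling quasi-metric spaces \cite{CW}, $\Cal M$ is bounded on $L^p$ for $p>1$, uniformly in $i$. For $g\ge0$, the Cauchy-Schwarz inequality gives
$$\int\sum|\Phi_\lambda f_\lambda|^2g\le C\int\sum|f_\lambda|^2\Cal Mg.$$
This proves the case $p\ge2$. The case $p<2$ follows by duality.
\end{proof}

For families of degree $0$, write $S\sim S'$ if
$$S-S'=dW+Wd+R\quad\text{on }\Cal D,\qquad W,R\in h\Cal K^1,\quad W\Cal D\subseteq\Cal D.$$
Let $\Cal A$ be the algebra of families $V$ of degree $0$ which preserve $\Cal D$ and for which $V$ and $[d,V]$ belong to $\Cal I+\Cal K^1$. The relation $\sim$ is preserved by multiplication with $V\in\Cal A$ on either side, since
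\begin{equation}\label{ideal}
\begin{aligned}
V(dW+Wd)&=d(VW)+(VW)d-[d,V]W,\\
(dW+Wd)V&=d(WV)+(WV)d+W[d,V].
\end{aligned}
\end{equation}

For a scalar symbol $a\in\ci_0(\Omega\times\rb^N)$ put $\Op(a)u=a(x,-i\pa/\lambda)(\chi u)$, where $\chi\in\ci_0(\Omega)$ equals $1$ near the $x$-support of $a$. The kernel of this operator is $\lambda^N\kappa(x,\lambda(x-y))\chi(y)$, with $\kappa$ smooth and of Schwartz class in the second variable. Write $d=\sum c_\mu\pa_\mu+b$. An integration by parts and the bound $|c_\mu(x)-c_\mu(y)|\le C|x-y|$ show that
\begin{equation}\label{comm}
\Op(a)\in\Cal I,\qquad[d,\Op(a)]\in\Cal I.
\end{equation}
The same holds with $d$ replaced by any first order operator with Lipschitz leading coefficients and bounded term of order zero. By the symbolic calculus, $\Op(a)\Op(a')-\Op(aa')\in h^2\Cal I$. Hence $\Op(a)\Op(a')\sim\Op(aa')$.

The first step uses only the ellipticity of $d$ along the complex tangent spaces.

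\begin{lem}\label{BM}
For $\Psi=\Op(a)$ there is $F\in\Cal A\cap\Cal K^1$ with $\Psi\sim F$.
\end{lem}

\begin{proof}
For a compactly supported distribution $g$ on $\rb^{2m}$ put
$$[g](x,v)=\int g(w)\,\lambda^N\kappa\big(x,\lambda(v-X(x)w)\big)\,dw.$$
Let $L^x_j$ be the field $L_j$ frozen at $x$ and acting on $v$, and let $\opa_j=\pa_{w_j}+i\pa_{w_{m+j}}$. Then $L^x_j[g]=[\opa_jg]$.

Let $\Cal N$ be the Newtonian fundamental solution of the Laplacian on $\rb^{2m}$. Let $\eta$ be a cut-off function in the unit ball which equals $1$ near $0$, and set $g_j=\eta(w/h)(\pa_{w_j}-i\pa_{w_{m+j}})\Cal N$. Then $\sum\opa_jg_j$ is the Dirac mass at $0$ minus a function $g_0$. All the $g_j$ are supported in $|w|\le h$, and
$$|g_1|+\dots+|g_m|+h|g_0|\le C|w|^{1-2m}.$$

For $\beta=1,2$ and $v=x-y$ we claim that
\begin{equation}\label{shell}
\int_{|w|\le h}\frac{|w|^{\beta-2m}\lambda^N\,dw}{(1+\lambda|v-X(x)w|)^{n+2m+1}}\le C_n\sum_\tau\tau^\beta\Phi^n_\tau(x,y).
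\end{equation}
Indeed, $\theta_xX(x)=0$, so $1+\delta_\tau(x,y)\le C(1+\lambda|v-X(x)w|)$ when $|w|\le\tau$. Also
$$\int_{\rb^{2m}}\lambda^N(1+\lambda|v-X(x)w|)^{-2m-1}dw\le C\lambda^k.$$
Thus the shell $\tau/\sqrt2\le|w|\le\tau$ contributes at most $C\tau^\beta\Phi_\tau^n$. On the remaining ball $|w|\le h^2$, integrate $|w|^{\beta-2m}$ directly. This proves \eqref{shell}, whose right side is the bound defining $h^\beta\Cal K^\beta$.

Let $W$ have the kernel $\sum_j\iota_j[g_j](x,x-y)\chi(y)$. By \eqref{shell}, $W\in h\Cal K^1$. We compute the kernel of $dW+Wd$, integrating by parts in the second term and replacing $c_\mu(y)$ by $c_\mu(x)$. The derivatives in $v$ give
$$\sum_{j,l}(e_l\iota_j+\iota_je_l)[\opa_lg_j]\,\chi(y)=\big(\lambda^N\kappa(x,\lambda v)-[g_0]\big)\chi(y).$$
This is the kernel of $\Psi$ modulo $\Cal K^1$. There are three kinds of remaining terms.
\begin{itemize}
\item[-] The terms containing $b$, a derivative of $\chi c_\mu$, or a derivative of $\kappa$ in its first variable lie in $h\Cal K^1$.
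\item[-] A derivative of $X(x)$ produces a factor $O(\lambda|w|)$. These terms lie in $\lambda h^2\Cal K^2=\Cal K^2$.
\item[-] Replacing $c_\mu(y)$ by $c_\mu(x)$ produces a factor $O(\lambda|v|)=O(\lambda|w|+\lambda|v-X(x)w|)$. These terms lie in $\Cal K^2+h\Cal K^1$.
\end{itemize}
Hence $F=\Psi-dW-Wd$ belongs to $\Cal K^1$. As $W$ maps $L^1$ to Lipschitz forms and $d^2=0$, the operator $F$ preserves $\Cal D$, and $[d,F]=[d,\Psi]\in\Cal I$.
\end{proof}

Lipschitz Hermitian metrics on $T^{0,1}M$ and $E$, and a smooth density on $M$, define a Hilbert adjoint $d^*$ of the maximal operator $d$ on $L^2$. Since $d$ is closed and $d^2=0$, the operator $D=d+d^*$ is self-adjoint on the intersection of the two domains. Its bounded even functions preserve the degree and commute with $d$.

The second step is the only one which involves the Levi form. It is a microlocal version of Kohn's basic estimate \cite{FK}. The Levi form need not be continuous, so we cannot diagonalize it at one point. Instead we stretch the metric, as in \cite{AV}.

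\begin{lem}\label{gap}
Let $r\in\Cal Y$, $x_0\in\Omega$ and $\xi_0\in\rb^N\setminus\{0\}$. There are metrics, a number $c_0>0$ and a neighborhood $\Cal U$ of $(x_0,\xi_0)$ such that, for all $\Psi=\Op(a)$ with $a\in\ci_0(\Cal U)$,
$$\big\|\Psi\,\mathbf 1_{[-c_0,c_0]}(hD)\big\|_{L^2_r\to L^2_r}\le C_ah.$$
\end{lem}

\begin{proof}
All norms are $L^2$ norms. Let $\Cal U$ be a ball of radius $\epsilon$, to be chosen. Constants without the index $a$ are independent of $\epsilon$ and $a$. We first prove that, for some $c_0>0$,
\begin{equation}\label{basic}
2c_0\|u\|\le\|hDu\|+C_ah\|v\|\qquad\text{for }u=\Psi v,\ v\in L^2_r.
\end{equation}
Up to a rapidly decreasing error, the spectrum of $u$ lies in $|\xi-\lambda\xi_0|\le2\epsilon\lambda$. So
\begin{equation}\label{freq}
\|(\nabla-i\lambda\xi_0)u\|\le C\epsilon\lambda\|u\|+C_a\|v\|,
\end{equation}
and this persists in any Lipschitz frame. If $\xi_0$ is not characteristic at $x_0$, the principal symbol of $D$ is invertible there, for any metrics. For small $\epsilon$ we get $\lambda\|u\|\le C\|Du\|+C_a\|v\|$, which implies \eqref{basic}.

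Let $\xi_0$ be characteristic. Take $Z_1,\dots,Z_q$ as in \eqref{levi}, either for $\xi_0$ with $q=r+1$, or for $-\xi_0$ with $q=m-r+1$. Complete them to a frame by fields $Z_j=\beta Z_j'$, $j>q$, where the $Z_j'$ are fixed and $\beta>0$ is small. Choose the metrics so that near $x_0$ this frame and the frame of $E$ are orthonormal and the density is Lebesgue measure. In this proof $e_j,\iota_j$ refer to the new frame. Modulo bounded operators, $d$ and $d^*$ are $\sum e_jZ_j$ and $-\sum\iota_j\ol Z_j$. The Hermitian matrix $\ell_{jl}=-i\xi_0([Z_j,\ol Z_l])$ is bounded, and its entries with $\max(j,l)>q$ are $O(\beta)$.

On $\supp u$ we have $\xi_0(Z_j)=O(\epsilon)$. So $\|Z_ju\|$ and $\|\ol Z_ju\|$ obey the same bound as in \eqref{freq}. Let $\equiv$ denote equality up to $C\epsilon\lambda\|u\|^2+C_a\|v\|^2$. For components $u',u''$ of $u$, integration by parts gives
\begin{equation}\label{ibp}
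(\ol Z_lu',\ol Z_ju'')-(Z_ju',Z_lu'')\equiv-([Z_j,\ol Z_l]u',u'')\equiv\lambda(\ell_{jl}u',u'').
\end{equation}
The underlying identity involves only first derivatives of the coefficients and of $u',u''$, so it extends from smooth functions to $H^1_2$. Using $\iota_le_j=\delta_{jl}-e_j\iota_l$, we obtain
$$\Cal Q:=\Big\|\sum e_jZ_ju\Big\|^2+\Big\|\sum\iota_j\ol Z_ju\Big\|^2\equiv\sum\|Z_ju\|^2+\lambda\Big(\sum_{j,l}\ell_{jl}e_j\iota_lu,u\Big).$$

Up to $O(\beta)$, the last matrix is $\Xi=\sum_{j,l\le q}\ell_{jl}e_j\iota_l$. Let $\mu_1,\dots,\mu_q$ be the eigenvalues of $(\ell_{jl})_{j,l\le q}$ at a point. In degree $r$, the eigenvalues of $\Xi$ are sums $\sum_{j\in I}\mu_j$ with $r-(m-q)\le|I|\le r$.
\begin{itemize}
\item[-] If $q=m-r+1$ and $\mu_j\ge c$, then $I$ is not empty, so $\Xi\ge c$.
\item[-] If $q=r+1$ and $\mu_j\le-c$, then $I$ omits an index, so $\Xi-\sum_{j\le q}\ell_{jj}\ge c$. In this case we also use $\|Z_ju\|^2\equiv\|\ol Z_ju\|^2-\lambda(\ell_{jj}u,u)$ for $j\le q$, which follows from \eqref{ibp}.
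\end{itemize}
Choosing first $\beta$ and then $\epsilon$ small, we get $\Cal Q\ge\frac c2\lambda\|u\|^2-C_a\|v\|^2$ in both cases. This proves \eqref{basic}.

Now let $\gamma$ be the norm to be estimated. Let $v$ be a form of degree $r$ in the image of $\mathbf 1_{[-c_0,c_0]}(hD)$, with $\|v\|\le1$. Then $h^2D^2v$ has degree $r$, lies in the same image, and has norm at most $c_0^2$. Put $y=\|hD\Psi v\|$. Since $[D,\Psi]$ is uniformly bounded, two commutations give
$$y^2\le|(\Psi h^2D^2v,\Psi v)|+C_ah(\gamma+y)\le c_0^2\gamma^2+C_ah(\gamma+y).$$
Hence $y\le c_0\gamma+C_a'h$. Inserting this in \eqref{basic} and taking the supremum over $v$, we get $2c_0\gamma\le c_0\gamma+C_a''h$.
\end{proof}

The third step turns $L^2$ bounds into kernel bounds by finite propagation speed, in the manner of \cite{CGT}.

\begin{lem}\label{wave}
Let $\zeta$ be a continuous function on $\rb$ whose Fourier transform is integrable and rapidly decreasing. If $S_1,S_2\in\Cal S$, then $S_1\zeta(hD)S_2\in\Cal S$.
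\end{lem}

\begin{proof}
Fix $x\in\ol\Omega$ and put
$$w(y)=\min\Big(c_1,\big(h^4+|y-x|^4+|\theta_x(y-x)|^2\big)^{1/4}\Big).$$
Here $c_1>0$ is a fixed number, so small that $w$ extends to $M$ by the constant $c_1$. On $\ol\Omega$, the function $w/h$ is comparable to $1+\delta_h(x,\cdot)$. Since $|\theta_xX_\mu(y)|\le C|y-x|$, the functions $X_\mu w$ are uniformly bounded. So $[D,w]$ is multiplication by a matrix of norm at most $C_0$.

Gronwall's lemma gives $\|e^{\gamma w}e^{itD}e^{-\gamma w}\|\le e^{C_0\gamma|t|}$ for $\gamma>0$. Letting $\gamma\to\infty$, we find $\mathbf 1_{w\ge2Rh}\,e^{ithD}\,\mathbf 1_{w\le Rh}=0$ for $C_0|t|<R$. By taking adjoints and using Fourier inversion,
\begin{equation}\label{off}
\|\mathbf 1_{w\le Rh}\,\zeta(hD)\,\mathbf 1_{w\ge2Rh}\|\le C_nR^{-n}.
\end{equation}

The kernel of $S_1\zeta(hD)S_2$ at $(x,y)$ is the pairing of $S_1(x,\cdot)$ with $\zeta(hD)S_2(\cdot,y)$. Both $S_1(x,\cdot)$ and $S_2(\cdot,y)$ have $L^2$ norm $O(h^{-m-k})$. This gives the required bound when $\delta_h(x,y)$ is bounded. Otherwise take $R=c\,\delta_h(x,y)$, with $c$ small. The part of $S_1(x,\cdot)$ in $\{w>Rh\}$ and the part of $S_2(\cdot,y)$ in $\{w<2Rh\}$ have norm $O(h^{-m-k}R^{-n})$. To the other two parts apply \eqref{off}.
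\end{proof}

\begin{lem}\label{micro}
If $a\in\ci_0(\Omega\times(\rb^N\setminus\{0\}))$, then
$$\Op(a)=dW+Wd+\Sigma\quad\text{on }\Cal D,$$
where $W\in h\Cal K^1$, $\Sigma\in\Cal K^1$, and $\Sigma\in h^{1/2}\Cal K^1$ in the degrees of $\Cal Y$.
\end{lem}

\begin{proof}
By a partition of unity, we may assume that $\supp a$ lies in a set $\Cal U$ to which Lemma \ref{gap} applies for every $r\in\Cal Y$. Let $\Psi=\Op(a_0)$, where $a_0\in\ci_0(\Cal U)$ equals $1$ on $\supp a$. Take $F\sim\Psi$ from Lemma \ref{BM} and set $F_1=F^{2m+2}$. By Lemma \ref{classes}, the operators $F_1$, $F_1\Psi$ and their commutators with $d$ belong to $\Cal S$.

Fix $r\in\Cal Y$, with the metrics and the constant $c_0$ of Lemma \ref{gap}. Let $\phi\in\ci_0(-c_0,c_0)$ be even and equal to $1$ near $0$. Put $\phi_j(t)=(1-\phi(t))/t^j$ and $\Theta=h^2d^*\phi_2(hD)$. In all degrees,
$$I-\phi(hD)=d\Theta+\Theta d$$
on the $L^2$ domain of $d$, and $F_1$ maps $\Cal D$ into this domain. The operator $\Theta$ is the part of degree $-1$ of $h\phi_1(hD)$. Lemma \ref{wave} applies to $\phi_1$, because $\phi_1\in L^2$ and all its derivatives are integrable. So $S_1\Theta S_2\in h\Cal S$ for $S_1,S_2\in\Cal S$. Commuting $d$ as in \eqref{ideal}, we obtain
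$$\Psi^{4m+5}\sim F_1\Psi F_1\sim\Sigma_r:=F_1\Psi\phi(hD)F_1.$$

By Lemma \ref{wave} and $[d,\phi(hD)]=0$, we have $\Sigma_r\in\Cal S\cap\Cal A$. In degree $r$, Lemma \ref{gap} and the Cauchy-Schwarz inequality bound the kernel of $\Sigma_r$ also by $Ch\cdot h^{-2m-2k}$. The geometric mean of the two bounds shows that $\Sigma_r\in h^{1/2}\Cal S$ in that degree.

The relation $\sim$ does not involve the metrics. We may therefore multiply the relations obtained for the different $r$:
$$\Op(a)\sim\Op(a)\Psi^{(4m+5)|\Cal Y|}\sim\Op(a)\prod_{r\in\Cal Y}\Sigma_r.$$
The last operator lies in $\Cal S$, and in $h^{1/2}\Cal S$ in each degree of $\Cal Y$. Adding to it the remainder in $h\Cal K^1$ gives $\Sigma$.
\end{proof}

It remains to sum over the frequencies. Let $\Delta_\lambda=\psi(-i\pa/\lambda)$, where $\psi\in\ci_0(\{1/2<|\xi|<2\})$ and $\sum_\lambda\psi(\xi/\lambda)^2=1$ for large $|\xi|$. Cut off the coefficients of $d$ outside a neighborhood of $\ol\Omega$, so that $d$ acts on $\rb^N$. The following commutator estimates are of a standard kind, cf.\ \cite[Chapter 2]{BCD}.

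\begin{lem}\label{LP}
For $1\le p\le\infty$, $0\le s<\rho$ and $0<t\le\rho$,
$$\|[d,\Delta_\lambda]g\|_p\le C\lambda^{-s}\log\lambda\,\|g\|_{B^s_p},\qquad\|[d,\Delta_\lambda]g\|_{B^t_p}\le C\lambda^t\|g\|_p.$$
For $t=1$ and $p=\infty$, the norm of $B^t_p$ may be replaced by the Lipschitz norm.
\end{lem}

\begin{proof}
We may assume $\rho<\infty$. As in \eqref{comm}, the operators $[d,\Delta_\lambda]$ are uniformly bounded on $L^p$. By a smooth frequency cut-off write $g=g'+g''$ and $d=d'+d''$, where $g'$ and the coefficients of $d'$ have spectrum in $|\xi|\le\lambda/8$. The coefficients of $d''$ are $O(\lambda^{-\rho})$ in $L^\infty$, $O(\lambda^{t-\rho})$ in $\Lambda^t$ and $O(1)$ in $\Lip$.

We have $\|g''\|_p\le C\lambda^{-s}\|g\|_{B^s_p}$ and $[d,\Delta_\lambda]g'=-\Delta_\lambda d''g'$. Moreover
$$\|g'\|_p+\|\nabla g'\|_p\le C\lambda^{\max(1-s,0)}\log\lambda\,\|g\|_{B^s_p}.$$
Since $\max(1-s,0)-\rho\le-s$, the first estimate follows.

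The forms $[d',\Delta_\lambda]g$ and $\Delta_\lambda d''g$ have $L^p$ norm $O(\|g\|_p)$ and spectrum in $|\xi|\le3\lambda$. So they satisfy the second estimate. For the remaining term $d''\Delta_\lambda g$, use the product inequality
$$\|uv\|_{B^t_p}\le C\big(\|u\|_\infty\|v\|_{B^t_p}+\|u\|_{\Lambda^t}\|v\|_p\big),$$
or the Leibniz rule in the case of the Lipschitz norm.
\end{proof}

\begin{proof}[Proof of Lemma \ref{almost}]
Choose finitely many real smooth functions $\chi$, each supported in a ball $\Omega$ as above, whose squares sum to $1$. Fix one of them. Let $a$ be a symbol as in Lemma \ref{micro} which equals $1$ near $\supp\chi\times\supp\psi$, and let $W_\lambda,\Sigma_\lambda$ be given by that lemma. Define
\begin{align*}
T^\chi&=\sum_\lambda\chi\Delta_\lambda W_\lambda\Delta_\lambda\chi,\\
K^\chi_0&=\chi^2-\sum_\lambda\chi\Delta_\lambda\Op(a)\Delta_\lambda\chi,\qquad\quad K^\chi_1=\sum_\lambda\chi\Delta_\lambda\Sigma_\lambda\Delta_\lambda\chi,\\
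K^\chi_2&=\sum_\lambda\big(\chi\Delta_\lambda W_\lambda[d,\Delta_\lambda\chi]-[d,\chi\Delta_\lambda]W_\lambda\Delta_\lambda\chi\big).
\end{align*}
Set $T=\sum_\chi T^\chi$ and $K=\sum_\chi(K_0^\chi+K_1^\chi+K_2^\chi)$.

By Lemma \ref{classes}(ii) and the Littlewood-Paley description of the spaces, a family $S_\lambda\in\lambda^{-\beta}\Cal K^1$ gives an operator $\sum\Delta_\lambda S_\lambda\Delta_\lambda$ which maps $B^s_p$ to $B^{s+\beta}_p$ and $H^s_p$ to $H^{s+\beta}_p$, whenever $s,\beta\ge0$ and $s+\beta>0$. With $\beta=1/2$ this proves (a). With $\beta=0$ it proves (b) for $K^\chi_1$, and with $\beta=1/4$ it proves (c) for $K_1^\chi$.

The operator $K^\chi_0$ has a $\ci_0$ kernel in the chart. The commutator $[d,\chi]$ is multiplication by a matrix of class $\rho$. So, by Lemma \ref{LP}, the term of index $\lambda$ in $K^\chi_2$ has norm $O(\lambda^{t-s-1/2}\log\lambda)$ from $B^s_p$ to $B^t_p$. Its norm from $\Lambda^{7/8}$ to $\Lip$ is $O(\lambda^{-3/8}\log\lambda)$. Thus $K^\chi_0$ and $K^\chi_2$ satisfy (c) in all degrees, and therefore also (b).

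Finally let $f\in\Cal D_r$ be in the domain of $K$, and let $T_\lambda$ be the term of index $\lambda$ in $T^\chi$. By Lemma \ref{micro}, $dT_\lambda f+T_\lambda df$ equals $\chi\Delta_\lambda\Op(a)\Delta_\lambda\chi f$ minus the terms of index $\lambda$ in $K^\chi_1f$ and $K_2^\chi f$. The sums over $\lambda$ of these expressions, of $T_\lambda f$ and of $T_\lambda df$ converge in $L^1$. Since $d$ is closed,
$$dT^\chi f+T^\chi df=\chi^2f-(K^\chi_0+K^\chi_1+K^\chi_2)f.$$
Summing over $\chi$ gives (d).
\end{proof}

\end{document}
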